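# Geometric Thickness and the Hierarchy of Shape Visibility Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a shape visibility representation, the vertices of a graph are orthogonal polygons of prescribed shapes and the edges are horizontal or vertical lines of sight. Such a graph has thickness at most two. A graph is doubly linear if it has a straight-line drawing in two crossing-free layers.

We show that there is a rectangle visibility graph that is not doubly linear, which answers a question of Hutchinson, Shermer and Vince. We also determine all inclusions between the graph classes defined by finite sets of shapes. In particular, rectangles, L-shapes and T-shapes give strictly increasing classes, as conjectured by Brandenburg, and every additional reflex corner gives new graphs. Finally, there is a graph of thickness two that has no representation by any shapes.

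## 1. Introduction

Every planar graph can be represented by horizontal bars that see each other along vertical lines [17, 19]. With rectangles in place of bars, and lines of sight in both directions, one obtains the *rectangle visibility graphs*. Each direction contributes a planar subgraph, so these graphs have *thickness* at most two.

Hutchinson, Shermer and Vince [14] studied rectangle visibility graphs together with the *doubly linear* graphs, which are the graphs of *geometric thickness* at most two. They left open whether the first class is contained in the second, and Brandenburg [3] restates the problem. The two classes have much in common. Both contain graphs with $6n-20$ edges [14], all graphs of maximum degree four [2, 10], and all 4-trees [2, 9].

Rectangles were later replaced by L-shapes [12, 15] and by general orthogonal polygons [8]. Brandenburg [3] proved that T-shapes suffice for all 1-planar graphs. He asked whether different shapes define different graph classes, and he conjectured that L-shapes represent more graphs than rectangles and T-shapes more than L-shapes. The lower bounds on reflex corners in [1, 8, 16] require the representation to respect a 1-planar embedding. The results in [6, 12] prescribe which edges are horizontal. Neither setting separates the graph classes.

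We prove three theorems, in which no embedding and no partition of the edges is prescribed.

**Theorem 1.** *There is a rectangle visibility graph whose geometric thickness is at least three.*

A *shape* records the directions of the sides of an orthogonal polygon in cyclic order. We write $\sigma\le\tau$ if $\tau$ arises from $\sigma$ by replacing corners with sequences of corners that have the same net turn. The *core* of a shape is obtained by contracting every staircase between two reflex corners to a single reflex corner. Let $\mathrm{Vis}(\Sigma)$ be the class of graphs that can be represented with shapes from $\Sigma$.

**Theorem 2.** *Let $\Sigma$ and $\Sigma'$ be finite nonempty sets of shapes. Then $\mathrm{Vis}(\Sigma)\subseteq\mathrm{Vis}(\Sigma')$ if and only if there is a symmetry $g$ of the square such that, for every $\sigma\in\Sigma$, some $\tau\in\Sigma'$ satisfies $\mathrm{core}(\sigma)\le g\tau$.*

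**Theorem 3.** *There is a graph of thickness two with 48 vertices such that, in each of its drawings in two crossing-free layers, some two edges cross more than once. It has no visibility representation by orthogonal polygons.*

Theorem 2 answers Brandenburg's question for all shapes and proves the conjecture just mentioned. Theorem 3 shows that the resulting hierarchy does not exhaust the graphs of thickness two. For a prescribed embedding, an obstruction was given in [8].

Theorems 1 and 2 rest on one construction, which forces a chosen geometric pattern into every drawing of a large graph. Its analysis uses Ramsey theory, as does Eppstein's separation of thickness from geometric thickness [11], and the resulting graphs are very large. For Theorem 1, the pattern is a pair of plane graphs without a simultaneous straight-line drawing. Such pairs are known [4], but here the pair must come from rectangles. The use of turning numbers and of Tamassia's orthogonal representations for visibility is taken from [1, 8].

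Sect. 2 collects definitions and known facts, and Sect. 3 describes the construction. Theorems 1, 2 and 3 are proved in Sects. 4, 5 and 6.

## 2. Preliminaries

Graphs are finite and simple. A *polygon* is the closed region bounded by a simple closed orthogonal curve. A *representation* of a graph assigns pairwise disjoint polygons to the vertices and a *line of sight* to each edge. This is a horizontal or vertical segment that ends in the interior of a side of each of the two polygons and otherwise avoids all polygons. As in [3], visibility is weak, so nonadjacent vertices may see each other. Theorem 1 carries over to strong visibility, since adding edges cannot decrease geometric thickness.

A *two-layer drawing* has red and blue edges, and edges of the same color do not cross. A representation yields such a drawing if we join the ends of the lines of sight to one point inside each polygon. Vertical segments are red and horizontal segments are blue. Each of the two *layers* is a plane graph on the whole vertex set.

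The *turning* of an orthogonal curve is the number of left turns minus the number of right turns. Traverse a polygon with $m$ sides counterclockwise and periodically. Give its sides integer *headings* $\theta_i$, $i\in\mathbb Z$, that increase by one at a convex corner and decrease by one at a reflex corner, such that side $i$ has direction $\theta_i\pi/2$. Then $\theta_{i+m}=\theta_i+4$.

**Definition 1.** The *shape* of a polygon is its sequence of headings, up to a shift of the indices. For shapes $\sigma=(\theta_i)$ and $\tau=(\theta'_i)$ with $m$ and $m'$ sides, let $\sigma\le\tau$ if there is a strictly increasing map $\varphi:\mathbb Z\to\mathbb Z$ with $\theta'_{\varphi(i)}=\theta_i$ and $\varphi(i+m)=\varphi(i)+m'$.

A *stair* is a convex corner whose two neighbors are reflex. The *core* of $\sigma$ is obtained by replacing every maximal run of headings $j+1,j,j+1,j,\dots,j+1,j$ by $j+1,j$.

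The core has no stair, and $\mathrm{core}(\sigma)\le\sigma$. The rectangle is below every shape. Rotated and reflected shapes are distinguished. To permit them, one includes them in $\Sigma$.

We use Whitney's theorem that a subdivision of a 3-connected planar graph has a unique embedding in the sphere, and the following facts.

**(F1)** In a plane graph, suppose that two disjoint connected subgraphs avoid a triangle and that each is adjacent to all three of its vertices. Then they lie on different sides of the triangle. Otherwise a new vertex on the remaining side would yield a plane $K_{3,3}$-minor.

**(F2)** An orthogonal curve that bounds a flat disk on its left has turning $4$.

**(F3)** Let $v_1,\dots,v_n$ be an ordering of a graph in which every vertex other than $v_1$ has an earlier neighbor and every vertex other than $v_n$ has a later one. If the graph together with the edge $v_1v_n$ is planar, then it has a representation by bars and vertical lines of sight in which $v_i$ is at height $i$ [7, 17, 19].

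**(F4)** Take a connected plane graph of maximum degree four. Prescribe its angles as positive multiples of $\pi/2$, and prescribe a sequence of right-angle bends on each edge. Suppose that the angles at each vertex sum to $2\pi$, that each inner face has turning $4$, and that the outer face has turning $-4$. Then an orthogonal drawing realizes these data [18].

**(F5)** A *subgrid* of $[N]^d$ of size $n$ is a product of $d$ subsets with $n$ elements each. For fixed $d,n,k$ and large $N$, every $k$-coloring of $[N]^d$ is constant on some subgrid of size $n$. Moreover, every injective map $[N]^d\to\mathbb R$ orders some subgrid of size $n$ lexicographically, after the coordinates are suitably permuted and reversed. The first statement is the product Ramsey theorem, and the second is due to Fishburn and Graham [13]. See [5] for both.

## 3. Scaffolds

**Definition 2.** A *scaffold* is a representation, whose polygons are called *bodies*, together with finitely many directed horizontal and vertical segments, called *rails*. A rail avoids the bodies, except that it may end in the interior of a side of a body. This end is its *tip*. Any two rails or lines of sight are disjoint or cross properly, with one exception: two rails with tips may be *spliced*, which means that they start at a common point and run in opposite directions.

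Two parallel rails are *coupled* if there are two rails that cross both. A scaffold is *stiff* if every rail crosses at least two others and any two parallel rails are linked by a chain of coupled pairs. In particular, the crossings then connect all rails.

Every scaffold can be made stiff by adding rails without tips. Indeed, the complement of the bodies is connected. A fine square grid in general position therefore has an edge-connected finite set of squares that avoid the bodies, such that each rail traverses one of them. Add the maximal segments in the union of their boundaries, slightly prolonged.

We associate graphs $G_N$ with a stiff scaffold. Call its rails *main rails*, and add two kinds of auxiliary rails for each main rail $S$.

* Four short *end rails* cross $S$ after its last crossing with a main rail.
* Consider any five consecutive main or end rails crossing $S$, and any pair $\pi\subset\{1,\dots,5\}$ other than $\{1,2\}$, $\{1,5\}$ and $\{4,5\}$. A *test rail* for $\pi$ runs very close to $S$, on its left, and crosses these five rails.

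The end rails of $S$ are directed so that they cross $S$ last. Test rails are used only in Sect. 5, and splices only in Sect. 4.

A *node* is a crossing of two rails that are not both test rails. Let $z_1,\dots,z_r$ be the nodes along a rail. Its *pattern* is a graph on these nodes, a *hub* $h$, and possibly one more vertex $t$. The edges are as follows.

1. A main rail without a tip has the path $z_1\dots z_r$ and all edges $hz_k$.
2. An end rail has the same edges and the edge $z_rt$, where $t$ is a second hub.
3. A test rail for $\pi$ has $hz_1$, $hz_5$, and all edges $z_kz_l$ with $\{k,l\}\ne\pi$.
4. A main rail with its tip on the body $t$ has the path $z_1\dots z_{r-3}$, the edges $hz_k$ for $k\le r-3$ and $k=r-1$, and all edges among $z_{r-3},z_{r-2},z_{r-1},z_r,t$ except $z_{r-1}z_r$.

Every node is adjacent to the hub $h$ in at least one of its two patterns.

Let $\Omega$ be the grid of all vectors $\omega$ with one index $\omega_S\in[N]$ for each rail $S$. The vertices of $G_N$ are the bodies, a copy $z(\omega)$ of each node for each $\omega\in\Omega$, and $N$ copies of each hub. Spliced rails share their index and their hubs. The edges of $G_N$ are the lines of sight of the scaffold and, for each $S$ and $\omega$, one copy of the pattern of $S$. This copy uses the vertices $z_k(\omega)$ and copy number $\omega_S$ of each hub of $S$.

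**Lemma 3.1.** *The graph $G_N$ has a representation that keeps the bodies and uses rectangles for all other vertices.*

*Proof.* Each pattern, ordered as $h,z_1,\dots,z_r$ and then $t$ if present, satisfies (F3). To see planarity in the fourth case, put $h$ into the face $z_{r-3}z_{r-1}t$ of $K_5$ minus an edge, and attach the remaining fan along $hz_{r-3}$.

Widen each rail $S$ to a thin strip. Divide it lengthwise into $N$ lanes, and divide lane $j$ into one track for each $\omega$ with $\omega_S=j$. Scale the bar representation of the pattern to the width of each track. This assigns two intervals to $z(\omega)$, one from each of its rails, and we represent $z(\omega)$ by their product. A hub fills the width of its lane at the start of the rail, or at the end for a second hub.

A track meets only the polygons of its own copy of the pattern, and it meets them in the prescribed order. So all required lines of sight exist. The new rectangles are small and do not block the lines of sight of the scaffold. ∎

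**Lemma 3.2.** *Construct $G_N$ without test rails, with $N$ large. Every two-layer drawing of $G_N$ has the following property, up to an exchange of the colors. For some $\omega$ and every rail $S$ with a tip, both edges of the path $h\,z_{r-3}\,t$ in copy $\omega$ have the color of $S$.*

*Proof.* By (F5), pass to a subgrid of size three on which the color of each pattern edge is independent of $\omega$. No monochromatic path through nodes can join hubs of two crossing rails. Indeed, their indices vary independently, so nine copies of the path would form a subdivided $K_{3,3}$ in one layer.

Hence the edges from a node to hubs of its two rails have different colors. Let $z,z'$ be consecutive nodes on the path in the pattern of a main rail with hub $h$. Both are adjacent to the hubs of their other rails. Suppose that $hz$ and $hz'$ have different colors, and that $zz'$ has, say, the color of $hz$. Then the path from $h$ through $z,z'$ to the other hub of $z'$ is monochromatic, a contradiction.

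Thus the hub edges along this path have one color, and crossing main rails get different colors. By connectivity we may assume that the vertical main rails get red.

Let $S$ be vertical with a tip. Then $hz_{r-3}$ is red, and the edges from $z_{r-3}$ to the two hubs of its end rail are blue. If $z_{r-3}t$ were blue, these two hubs, $t$, and three copies of $z_{r-3}$ would form a blue $K_{3,3}$. Horizontal rails are symmetric. ∎

## 4. Geometric Thickness of Rectangle Visibility Graphs

A two-layer drawing of a graph *agrees* with a representation $\Gamma$ if each edge has the same color as in $\Gamma$ and each monochromatic triangle encloses the same vertices as in $\Gamma$. We first show that agreement can be enforced. Then we give a representation with which no straight-line drawing agrees.

**Lemma 4.1.** *Let $\Gamma$ be a representation of a graph $H$ by rectangles. There is a rectangle visibility graph $G$ such that every two-layer drawing of $G$ contains, up to an exchange of the colors, a drawing of $H$ that agrees with $\Gamma$.*

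*Proof.* Place three copies of $\Gamma$ side by side, and let $H'$ be the represented graph. Its red layer is an induced subgraph of a plane triangulation $R$. To obtain $R$, triangulate the layer, subdivide each added edge, and put into each face a vertex adjacent to its whole boundary. Define $B$ in the same way from the blue layer.

Draw the new vertices of $R$ as small rectangles. Draw its new edges as disjoint orthogonal curves that start and end vertically, and thicken their horizontal pieces to thin rectangles. In general position, these rectangles block no horizontal line of sight. The red layer now contains a subdivision of $R$. Do the same for $B$ with the directions exchanged, avoiding the rectangles just added.

Next to every line of sight, place a parallel segment between the same two rectangles and cut it into two spliced rails. Make this scaffold stiff, and let $G=G_N$ be as in Lemma 3.2. By Lemma 3.1, $G$ is a rectangle visibility graph.

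In any two-layer drawing of $G$, Lemma 3.2 gives a red subdivision of $R$ and a blue subdivision of $B$. Their faces are determined by Whitney's theorem. The ends of an edge of $H'$ that is blue in $\Gamma$ share no face of $R$, so this edge cannot be drawn red. By symmetry, all edges of $H'$ keep their colors. They can therefore replace the corresponding paths in the subdivisions. By Whitney's theorem again, each monochromatic triangle of $H'$ partitions the other vertices of $H'$ as it does in the representation.

Call the side of such a triangle that avoids the vertices of the other two copies its inner side. Triangles of the same color from different copies have disjoint inner sides. So at most one copy has a red triangle with an unbounded inner side, and at most one has such a blue triangle. A remaining copy agrees with $\Gamma$. ∎

We now define a representation $\Gamma_0$ with 26 rectangles. Start with

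$$
\begin{aligned}
o_1&=[2,4]^2, & u_1&=[3,11]\times[24,25], & q_1&=[5,6]\times[22,23],\\
o_2&=[-30,-28]^2, & u_2&=[-29,-21]\times[9,10], & q_2&=[-27,-26]\times[7,8],\\
s&=[15,16]^2, & a&=[-31,31]\times[32,33], & d&=[32,33]\times[-34,34].
\end{aligned}
$$

For $i=1,2$, let $w_i$ and $p_i$ be the mirror images of $u_i$ and $q_i$ in the line $y=x$. Reflection in the origin defines the remaining rectangles: it maps $o_i,u_i,q_i,w_i,p_i$ to $o_{i+2},u_{i+2},q_{i+2},w_{i+2},p_{i+2}$, and it maps $s,a,d$ to $s',b,c$. Indices are taken modulo four. The rectangles $a,b,c,d$ form a frame at the top, bottom, left and right, and all other vertices are called *inner*.

Let $(A_i,C_i)=(b,c)$ for $i=1,2$ and $(A_i,C_i)=(a,d)$ for $i=3,4$.

* The red edges are $ab$, all edges from $a,b$ to $s,s',o_i,u_i$, and the edges $o_iu_i$, $q_iu_i$, $q_iA_i$.
* The blue edges are $cd$, all edges from $c,d$ to $a,b,s,s',o_i,w_i$, and the edges $o_iw_i$, $p_iw_i$, $p_iC_i$.

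The vertical lines of sight are placed as follows.

| edges | $ab$ | $o_1a,\ o_1b$ | $o_1u_1$ | $q_1u_1,\ q_1b$ | $u_1a,\ u_1b$ | $sa,\ sb$ |
|---|---|---|---|---|---|---|
| $x$ | $0$ | $2.5$ | $3.5$ | $5.5$ | $10.5$ | $15.5$ |

The lines for index 2 lie 32 units to the left of those for index 1. The edges between $\{a,b\}$ and $\{c,d\}$ lie at $y=\pm32.5$. All other lines are obtained by the two reflections.

Write $v\in efg$ if the triangle $efg$ encloses $v$. From the coordinates we read off

$$
q_i\in A_io_iu_i,\qquad p_i\in C_io_iw_i, \tag{1}
$$

$$
p_{i+1},w_{i+1}\in A_iq_iu_i,\qquad q_{i+1},u_{i+1}\in C_ip_iw_i. \tag{2}
$$

Moreover, a red triangle $abv$ encloses exactly the rectangles between the $y$-axis and the lines of sight $va,vb$. The corresponding statement holds for blue triangles $cdv$.

Together with Lemma 4.1, the next lemma proves Theorem 1.

**Lemma 4.2.** *No straight-line two-layer drawing agrees with $\Gamma_0$.*

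*Proof.* Suppose that there is such a drawing. We normalize it and then find a product of two lengths that strictly decreases around the cycle of indices.

The triangles $abo_2$ and $abo_4$ do not cross and are not nested, so they lie on opposite sides of the line $ab$. Hence this line separates the inner vertices from the left half of $\Gamma_0$ from those of the right half. Likewise, $cda$ and $cdb$ lie on opposite sides of the line $cd$, and they enclose the upper and the lower inner vertices. By (2), $u_2\in cp_1w_1$. Here $u_2$ is on the left of $ab$ and $p_1,w_1$ are on the right, so $c$ is on the left. Symmetrically, $d$ is on the right.

Thus $acbd$ is a convex quadrilateral that contains the drawing. After a projective map,

$$a=(0,1),\quad b=(0,-1),\quad c=(-1,0),\quad d=(1,0),$$

and each inner vertex lies in the same open quadrant as its rectangle. We use two projective charts,

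$$
(X,Y)=\frac{(x,y)}{1+x+y},\qquad (X',Y')=\frac{(x,y)}{1-x-y}.
$$

In the first chart, $a=(0,\frac12)$ and $d=(\frac12,0)$, while $b$ and $c$ are at infinity. A triangle $bef$ consists of the points vertically below the segment $ef$, and $cef$ consists of the points horizontally to its left. The second chart plays the same role for $a$ and $d$.

We claim that, for $i=1,2$,

$$
X(o_i)<X(u_i)<X(w_i),\qquad Y(o_i)<Y(w_i)<Y(u_i). \tag{3}
$$

For $i=2$, the relation $u_2\in abo_2$ gives $X(o_2)<X(u_2)<0<X(w_2)$, and the case of $Y$ is symmetric. For $i=1$, the relations $o_1\in abu_1$ and $u_1\in abs$ give $X(o_1)<X(u_1)<X(s)$. Similarly, $Y(o_1)<Y(w_1)<Y(s)$. Since $Y(s)<\frac12$, the closed triangle $abs$ contains all points with $0<X\le X(s)$ and $Y<Y(s)$. It does not contain $w_1$, so $X(w_1)>X(s)$. Symmetrically $Y(u_1)>Y(s)$, which proves (3).

By (1) and (3), the slopes in the first chart satisfy

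$$
0<\operatorname{slope}(p_iw_i)<\operatorname{slope}(o_iw_i)<\operatorname{slope}(o_iu_i)<\operatorname{slope}(q_iu_i)\qquad(i=1,2). \tag{4}
$$

Also, $w_i$ exceeds $p_i$ in both coordinates, and $u_i$ exceeds $q_i$ in both. Define

$$
\alpha_i=|X(u_i)-X(q_i)|\,|Y(w_i)-Y(p_i)|,\qquad
\beta_i=|X(w_i)-X(p_i)|\,|Y(u_i)-Y(q_i)|,
$$

and define $\alpha_i',\beta_i'$ in the same way in the second chart. By (4), $\alpha_1<\beta_1$ and $\alpha_2<\beta_2$. By (2), $\beta_2<\alpha_1$ and $\beta_1'<\alpha_4'$.

It remains to compare the charts. We have $(X',Y')=k\cdot(X,Y)$ with $k=1/(1-2X-2Y)$. In the part of the quadrilateral in the first quadrant, $k$ exceeds one and increases with $X+Y$. This part contains $p_1,w_1,q_1,u_1$, so

$$X'(w_1)-X'(p_1)\ \ge\ k(p_1)\bigl(X(w_1)-X(p_1)\bigr)\ >\ X(w_1)-X(p_1).$$

In the same way, $Y'(u_1)-Y'(q_1)>Y(u_1)-Y(q_1)$. Hence $\beta_1<\beta_1'$, and altogether

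$$
\alpha_2<\beta_2<\alpha_1<\beta_1<\beta_1'<\alpha_4'.
$$

Reflection in the origin preserves $\Gamma_0$, shifts the indices by two, and exchanges the charts. The same argument therefore gives $\alpha_4'<\alpha_2$, a contradiction. ∎

## 5. The Hierarchy of Shapes

We begin with the sufficiency of the condition in Theorem 2.

**Lemma 5.1.** *If a graph has a representation in which a vertex has shape $\sigma$, and $\mathrm{core}(\sigma)\le\tau$, then it has a representation in which this vertex has shape $\tau$ and all other shapes are unchanged.*

*Proof.* Treat the components separately. As in [8], regard the polygon boundaries and lines of sight as an orthogonal drawing of a plane graph, with vertices at the crossings.

To remove a stair, join its two reflex neighbors inside the polygon by an edge with one bend. Prescribe the angles so that this edge cuts off a face with four right angles. By (F4) these data can be drawn, and the new face becomes a rectangle. Delete this rectangle from the polygon and prolong the lines of sight that ended on it. This replaces the headings $j+1,j,j+1,j$ by $j+1,j$. By repetition we reach the core.

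Now let $\varphi$ witness $\mathrm{core}(\sigma)\le\tau$. Replace the bend between sides $i$ and $i+1$ by the bends of $\tau$ between sides $\varphi(i)$ and $\varphi(i+1)$. No face changes its turning, so (F4) applies again. ∎

For necessity, we show that every representation of $G_N$ reproduces the scaffold, possibly with additional crossings. We write $B^*$ for the polygon that represents a body $B$.

**Lemma 5.2.** *Fix a stiff scaffold without splices and an integer $K$, and let $N$ be large. Consider a representation of $G_N$ by polygons with at most $K$ corners. After a small perturbation and a symmetry of the square, there are directed segments $S^*$ for the main rails $S$ with the following properties.*

1. *$S^*$ has the direction of $S$.*
2. *If $S$ has its tip on $B$, then $S^*$ ends on $B^*$. Apart from this point, $S^*$ avoids the polygons of all bodies.*
3. *If $S$ crosses the main rails $T_1,\dots,T_k$ in this order, then $S^*$ crosses $T_1^*,\dots,T_k^*$ in this order.*
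4. *No $S^*$ is collinear with another one, with a side of a body, or with a line of sight between bodies.*

*Proof.* Perturb the representation so that no two sides or lines of sight are collinear.

*Bands.* For each $\omega$, consider the polygons and lines of sight of the bodies and of the pattern copies for $\omega$. By (F5), we may assume that their shapes, and the sides and the order in which the lines attach, are independent of $\omega$. Each side or line then has a coordinate $\xi(\omega)$, namely its $x$-coordinate if it is vertical and its $y$-coordinate otherwise.

The function $\xi$ is constant for sides of bodies and lines between bodies. It is an injective function of one index for sides of hubs, and it is injective in $\omega$ in all other cases. By (F5) we may assume that each nonconstant $\xi$ has a *label* $S$ such that the intervals
$$\xi[j]=\operatorname{conv}\{\xi(\omega):\omega_S=j\}$$
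are disjoint and ordered monotonically. The *range* of $\xi$ is the convex hull of all its values.

Two coordinates $\xi,\xi'$ on the same axis are *interleaved* if they have the same label and the convex hulls of the sets $\xi[j]\cup\xi'[j]$ are pairwise disjoint. By passing to further subgrids, we can make any two coordinates on the same axis either interleaved or of disjoint ranges.

* If their labels differ, some point has a third of the intervals of one on its left and a third of the intervals of the other on its right. Keep these intervals. A constant is separated from another coordinate in the same way.
* If their labels agree, then among $k^2$ hulls either $k$ are pairwise disjoint or $k$ share a point. Such a point separates $\xi[j]$ from $\xi'[j]$ for all but two of these $j$. Keep those for which the more frequent order occurs.

We finish with a subgrid of size three. If $\xi$ and $\xi'$ are interleaved, the range of $\xi$ contains the middle interval of $\xi'$. So two coordinates interleaved with $\xi'$ have intersecting ranges, and interleaving is an equivalence relation. Call the union of the ranges in one class a *band*. The bands on each axis are disjoint intervals and avoid the constant coordinates. A band with label $S$ contains three disjoint intervals, its *lanes*, and all its coordinates lie in the lane determined by $\omega_S$.

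*Cells.* A *cell* is the product of an $x$-band and a $y$-band, and it carries their two labels. In each copy $\omega$, cut the sides of the nodes and hubs at the ends of the lines of sight. The resulting segments, and the lines of sight among nodes and hubs, are called *pieces*. The two ends of a piece lie in cells that do not depend on $\omega$. The piece is *long* if these cells differ. Its label is a label of both cells.

> (∗) If two long pieces with different labels end in the same cell, then both are lines of sight.

Indeed, the two pieces are perpendicular. Say that they leave the cell upwards and to the right. The two indices can be chosen independently. So some copy of the vertical piece ends in the rightmost and lowest lanes, and some copy of the horizontal piece ends in the leftmost and highest lanes. These two segments cross, and a side of a polygon cannot be crossed.

We claim that a node $z$ on the rails $S$ and $T$ lies in a cell with labels $S,T$. We may assume that an edge $e'$ joins $z$ to a hub of $T$.

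Suppose first that an edge $e$ joins $z$ to a hub of $S$. Walk from a corner of that hub along its boundary, along $e$, along the boundary of $z$, along $e'$, and on to a corner of the hub of $T$. The first cell has both labels $S$, and the last has both labels $T$. So the label changes between two consecutive long pieces. By (∗), the only possible change is from $e$ to $e'$. Thus $e$ and $e'$ are long, have labels $S$ and $T$, and reach $z$ in a common cell. By (∗) again, the boundary of $z$ cannot leave this cell.

Suppose next that $e$ joins $z$ to another node on $S$ for which the claim is known, with labels $S,U$. Start the walk with $e$. The same argument puts $z$ into a cell with labels $S,T$ or $U,T$, and it shows that $e'$ has label $T$. If $z$ has two such neighbors, only $S,T$ remains.

This covers all nodes. On a test rail, start with $z_1,z_5$, continue with two of their common neighbors, and finish with the fifth node. On a rail with a tip, use the order $z_{r-3},z_{r-1},z_{r-2},z_r$. We have also shown that every edge to a hub has the label of that hub's rail.

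An edge between two nodes of $S$ has label $S$, since this is the only label common to both cells. The nodes of a pattern induce a connected graph, so their cells share one band $I_S$ with label $S$. Rails with a common node have their bands on different axes. After exchanging the axes if necessary, $I_S$ is an $x$-band exactly when $S$ is vertical. The edges among the nodes and hubs of $S$ are then parallel to $S$.

*Order.* Consider a vertical test rail for $\pi$. Its five nodes lie in five different $y$-bands. By (F1), one of the two nodes indexed by $\pi$ is enclosed by the triangle on the other three. Hence $\pi$ is not the pair of the two lowest nodes, of the two highest nodes, or of the lowest and the highest node.

All seven test rails for the same five crossings use the same five $y$-bands. So the three excluded pairs are $\{1,2\}$, $\{1,5\}$ and $\{4,5\}$. They form the path $2,1,5,4$, which determines the order of the five bands up to reversal. Since consecutive groups of five overlap, the bands of the main and end rails crossing a main rail appear in the original order or in its reverse. Coupled rails behave alike. By stiffness, suitable reflections make all orders correct.

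*Segments.* Let $S$ be a main rail, say directed upwards. No coordinate of a body lies in a band, so the bodies meet the strip $I_S\times\mathbb R$ in slabs of full width. No slab meets a cell of a node on $S$. No slab lies between two such cells, since vertical lines of sight connect these nodes. Let $S^*$ be a vertical segment in the strip that passes through all these cells and avoids the slabs.

Suppose that $S$ has its tip on $t$. Each of its last four nodes has horizontal edges to both hubs of its end rail. Its edge to $t$ is therefore vertical, since otherwise there would be a blue $K_{3,3}$. If the edges from $z_{r-3}$ and $z_{r-2}$ to $t$ both went downwards, the triangle $z_{r-3}z_{r-2}t$ would avoid the rectangle spanned by the cells of $z_{r-1}$ and $z_r$. This contradicts (F1). Hence the first slab above the cells belongs to $t^*$, and we prolong $S^*$ up to it. ∎

It remains to find a scaffold that forces a shape in spite of additional crossings.

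**Lemma 5.3.** *Let $P$ be a polygon whose shape $\sigma$ has no stair. There is a scaffold without splices, whose bodies are $P$ and rectangles, with the following property. Whenever a representation of its graph admits segments $S^*$ with properties 1–4 of Lemma 5.2, the shape $\tau$ of $P^*$ satisfies $\sigma\le\tau$.*

*Proof.* We may assume that $P$ has a reflex corner. We surround $P$ by a cycle of rectangles and let rails run from this cycle to $P$.

*Construction.* Scale $P$ so that nonadjacent sides have distance at least 10 in the maximum norm. Let $P^+$ consist of all points within distance 1 of $P$, together with a $3\times3$ square in the exterior angle of each reflex corner. In local coordinates in which this angle is the first quadrant, the boundary of $P^+$ has the consecutive corners $(3,1),(3,3),(1,3)$.

Thicken each horizontal side of $P^+$ to a thin rectangle, a *beam*. Put a much smaller square, a *bead*, on each vertical side, and join it to the two adjacent beams by lines of sight along that side. Then add the following rails and rectangles.

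* *Spokes.* Each vertical side of $P^+$ is crossed, away from its bead, by one horizontal rail that starts just outside $P^+$ and has its tip on $P$. For the side from $(3,1)$ to $(3,3)$, it lies on $y=2$. At each reflex corner there is also a vertical spoke on $x=2$. It starts next to the beam on $y=3$, crosses the horizontal spoke, and has its tip on $P$.
* *Boxes.* Four rails form a tight box around each beam or bead $R$. Two opposite ones have their tips on a new thin rectangle, the *lid*, just beyond one side of the box. Two further rails, the *pins*, enter the box through that side and through the opposite side, and have their tips on $R$. A vertical spoke starts inside the box of its beam and leaves it between two extra pins.
* *Guides.* The two vertical rails of the box of a bead are prolonged until they just enter the boxes of both adjacent beams. The horizontal spoke crosses both of these guides.
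* *Shields.* For each vertical side, two horizontal rails cross the outer guide, one on each side of the spoke. They have their tips on a new thin rectangle further outside. Towards a convex end of the side, the rail crosses the guide inside the box of the beam. Towards a reflex end, it runs next to the spoke.

There is room for the lids. For a bead, use its left or right side. For a beam with one convex and one reflex end, use the reflex end. For any other beam, use the side opposite to its lines of sight.

We call this scaffold the *model*. From now on, rails and boxes refer to the segments $S^*$.

*The rim.* Suppose that two parallel rails cross a rail $T$ and have their tips on a body $L^*$. Together with a part of $T$ and an arc in $L^*$, they form a simple closed curve that no other body meets. Hence:

> (†) Rails that cross $T$ between these two, and have their tips on one body other than $L^*$, all cross $T$ in the same direction.

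Apply (†) to a lid. The pin that enters through the opposite side cannot leave the box again. So it ends inside, and each beam and bead lies inside its box.

Along the guides, the boxes and the spoke appear in the same order as in the model. Thus the two lines of sight of a bead are vertical, run between its guides, and have their original directions. One of them crosses the spoke, at a point called the *foot* of the spoke.

Follow these lines of sight in the counterclockwise order of the model. At each beam or bead, walk along its boundary, keeping the polygon on the right. This gives a simple closed curve $\rho$, the *rim*. The passage of $\rho$ at a beam or bead is a simple arc in its box. It enters and leaves through the same sides as in the model, and in the same left-to-right order if the two sides coincide. By (F2), it has the same turning as in the model.

So the turning between consecutive feet is unchanged, and the total turning is $4$. Therefore $\rho$ runs counterclockwise, the beams and beads lie outside it, and each horizontal spoke enters its interior at the foot.

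*No horizontal spoke leaves the rim after its foot.* Suppose otherwise. The part of such a spoke between its foot and its first exit cuts off a region of the interior that does not contain $P^*$. Choose a minimal such region $D$, cut off by a spoke $f$. The arc of $\rho$ that bounds $D$ contains no other foot. Indeed, a spoke entering there could neither end in $D$ nor cross $f$, so it would cut off a smaller region.

Hence $f$ exits at a point $v$ between its foot and the foot of a neighboring spoke $f'$. Let $R$ be the beam between these feet. The rim has opposite directions at the entry and the exit of $f$. So $v$ lies between the guides of $f'$, and both pairs of guides meet the box of $R$ on the same side. Since $f$ points from its own guides towards those of $f'$, both ends of $R$ are convex in the model.

The point $v$ lies in the rectangle bounded by $f'$, its two guides, and the near side of the box of $R$. The polygon $P^*$ avoids the boundary of this rectangle and contains the tip of $f'$, which is outside. So $f$ cannot end in the rectangle. It crosses the outer guide of $f'$ between the two shield rails, in the direction opposite to $f'$. This contradicts (†).

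It follows that $P^*$ lies inside $\rho$. A *chord* is a horizontal or vertical segment through the annulus between them, from a foot on $\rho$ to a tip on $P^*$. Each horizontal spoke contains a chord.

Each vertical spoke extends to a chord as well. It does not meet $\rho$. Followed backwards, its line enters the box of a beam between two pins, and so it meets the beam inside the box. The polygon $P^*$ is outside this box, since the horizontal spoke of the same corner passes above or below the box. So the extension reaches $\rho$ without meeting $P^*$. We thus have two crossing chords for every reflex corner of $P$.

*Headings.* Pass to the universal cover of the annulus, which is a flat strip, and give headings to both boundary lines. Two disjoint lifted chords bound a disk that has four right angles at their ends. By (F2), the turning between their feet equals the turning between their tips. Any two lifted chords are disjoint from a third one. We can therefore normalize the headings so that each lifted chord has the same heading at both ends, which we call its heading.

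If two lifted chords cross, their feet and the crossing are three right angles of a disk. By (F2), the chord with the later foot has a heading that is larger by exactly one. It has the earlier tip.

Number the reflex corners in the heading sequence of $\sigma$ by $k\in\mathbb Z$, and let corner $k$ lead from heading $j_k+1$ to $j_k$. The turning between the feet of horizontal spokes is as in the model. So we can number the lifts $f_k$ of the horizontal chords at reflex corners, in the order of their feet, such that $f_k$ has the heading of the vertical side at corner $k$. Take the lift of the vertical chord of this corner that crosses $f_k$. Its heading differs from that of $f_k$ by one and is correct modulo four. Hence it has the heading of the other side at corner $k$.

Call these two chords $\lambda_k$ and $\mu_k$, with headings $j_k+1$ and $j_k$. Then $\lambda_k$ has the later foot and the earlier tip. If there are $c$ convex corners between corners $k$ and $k+1$, then $\lambda_{k+1}$ has heading $j_k+c$. As $\sigma$ has no stair, $c\ne1$, so $\mu_k$ and $\lambda_{k+1}$ are disjoint. If $\lambda_{k+1}$ came first, both feet for corner $k+1$ would precede both feet for corner $k$. This contradicts the order of $f_k$ and $f_{k+1}$. Thus the tips appear in the order
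$$\dots,\lambda_k,\mu_k,\lambda_{k+1},\mu_{k+1},\dots$$

From the tip of $\mu_k$ to the tip of $\lambda_{k+1}$, the heading of $P^*$ moves from $j_k$ to $j_k+c$ in unit steps. On this arc, select the first side with each of the headings $j_k,\dots,j_k+c$. The selection is increasing and periodic, so $\sigma\le\tau$. ∎

*Proof of Theorem 2.* Since $\mathrm{Vis}(g\Sigma')=\mathrm{Vis}(\Sigma')$, the condition is sufficient by Lemma 5.1.

Conversely, place the scaffolds of Lemma 5.3 for the cores of all $\sigma\in\Sigma$ side by side, and make their union stiff. By Lemmas 3.1 and 5.1, $G_N\in\mathrm{Vis}(\Sigma)$ for all $N$. Let $K$ bound the number of corners of the shapes in $\Sigma'$, and choose $N$ as in Lemma 5.2. If $G_N\in\mathrm{Vis}(\Sigma')$, then Lemma 5.2 provides one symmetry $g$ for the whole scaffold. For each $\sigma$, Lemma 5.3 then provides $\tau\in\Sigma'$ with $\mathrm{core}(\sigma)\le g\tau$. ∎

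If $\sigma\le\tau$, then either $\sigma=\tau$ or $\sigma$ has fewer sides. This gives the following consequences.

**Corollary 1.** *Two shapes define the same graph class if and only if their cores coincide up to rotation and reflection.*

**Corollary 2.** *We have $\mathrm{Vis}(\text{rectangle})\subsetneq\mathrm{Vis}(\mathsf L)\subsetneq\mathrm{Vis}(\mathsf T)$, and the classes of $\mathsf T$, $\mathsf U$ and $\mathsf Z$ are pairwise incomparable. This remains true if the polygons may be rotated and reflected individually.*

The separations also hold if, as in [3], the two shoulders of a T must be collinear. The graph that separates T from L is represented by one such T and by rectangles, and a rectangle becomes a T when two small squares are cut from adjacent corners.

**Corollary 3.** *For every $k\ge0$, some graph can be represented with at most $k+1$ reflex corners per polygon, but not with at most $k$.*

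*Proof.* There are finitely many shapes with at most $k$ reflex corners. A spiral whose $k+1$ reflex corners are consecutive is its own core and has more sides than each of them. ∎

## 6. General Shapes

We now admit polygons with any number of corners.

*Proof of Theorem 3.* Let $R$ be the graph on $\{0,\dots,47\}$ in which $i$ and $j$ are adjacent if $1\le|i-j|\le3$. It is a planar triangulation, since each vertex can be inserted into a face bounded by its three predecessors. Let $B$ be its image under multiplication by 7 modulo 48, and let $G=R\cup B$.

The edges of $R$ have differences $\pm1,\pm2,\pm3$ modulo 48, and those of $B$ have differences $\pm7,\pm14,\pm21$. So $R$ and $B$ share no edge, and no triangle has two edges in $R$ and one in $B$. Since $7^2\equiv1$, the same holds with $R$ and $B$ exchanged.

The graph $G$ has $6\cdot48-12$ edges, so both layers of any two-layer drawing are triangulations. Each facial triangle belongs entirely to $R$ or entirely to $B$, and adjacent faces share an edge. Hence the layers are $R$ and $B$.

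Consider the triangles
$$C_1=\{0,1,2\},\ \ C_2=\{3,4,5\},\ \ C_3=\{7,8,9\},\ \ C_4=\{10,11,12\},\ \ C_5=\{14,15,16\}$$
of $R$, and the triangle $\Delta=\{30,37,44\}$ of $B$. By (F1), three consecutive vertices of $R$ separate the earlier vertices from the later ones. On the sphere, the $C_k$ therefore bound nested disks $D_1\subset\dots\subset D_5$ that avoid the vertices of $\Delta$. The vertex order of $B$ is
$$0,7,\dots,42,\ 1,8,\dots,43,\ 2,9,\dots,30,37,44,\ 3,10,\dots$$
So $\Delta$ separates the vertices of $C_1,C_3,C_5$ from those of $C_2,C_4$.

Suppose that any two edges cross at most once. Each edge of $C_5$ crosses $\Delta$ an even number of times, and hence at most twice. Thus $\Delta$ meets $D_5$ in at most three arcs, each of which is part of a single edge. The arcs divide $D_5$ into at most four regions, whose adjacency graph is a tree.

An edge of $C_k$ crosses each arc at most once. So the regions met by $C_k$ form the subtree $T_k$ spanned by the regions of its three vertices. An arc not crossed by $C_k$ avoids $D_k$, which implies $T_{k-1}\subseteq T_k$. Every leaf of $T_k$, or its only node, contains a vertex of $C_k$. Since the vertices of $C_{k-1}$ and $C_k$ lie on opposite sides of $\Delta$, we have $T_{k-1}\ne T_k$. Then $T_5$ has at least five nodes, a contradiction.

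Two lines of sight cross at most once, so $G$ has no representation. ∎

The following problems remain open.

1. Is the geometric thickness of rectangle visibility graphs bounded?
2. Does every doubly linear graph have a representation by orthogonal polygons?
3. How many vertices must a graph have in order to require $k$ reflex corners on some polygon?
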